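\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title{Obstructions to Blocks of Defect Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group with a $p$-block of defect zero has no nontrivial normal $p$-subgroup. This paper determines what can obstruct the converse. A complete list of obstructing sections is found for groups with abelian Sylow $p$-subgroups, for every prime $p$. For $p\geq5$, the same is done for all finite groups which do not involve $C_p\wr C_p$. In particular, the converse holds whenever $p$ exceeds both five and the rank of the group.
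\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. Brauer \cite[Problem 19]{Br} asked for a group-theoretic description of the number of $p$-blocks of defect zero of $G$, and Feit \cite[Chapter IV, Problem VI]{Fe} asked for necessary and sufficient conditions for there to be one. Robinson \cite{Ro} expressed the number as the rank of a matrix. It remains hard to see from the structure of $G$ whether this rank is positive. The basic necessary condition is that $O_p(G)=1$.

Several known sufficient conditions require certain elements to normalize no nontrivial $p$-subgroup. This idea begins with Brauer and Fowler \cite{BF}, and was developed by Malle, Navarro and Robinson \cite{MNR}. For $p=2$, Robinson showed that one such element of order three suffices. Gerhardt \cite{Ge} determined these elements in almost simple groups, where they turn out to be rare. Other results concern special classes of groups. The simple groups were settled by Michler, Willems, and Granville and Ono (see \cite{GO}), and many almost simple groups in \cite{MNR}. The case of cyclic Sylow subgroups is due to Zhang (see \cite{Zh}). The study of solvable groups goes back to It\^o \cite{It}, and Fukushima \cite{Fu} obtained criteria by excluded sections for a class of solvable groups. We prove criteria of this last kind with no solvability assumption.

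Recall that $G$ \emph{involves} a group if that group is isomorphic to a section of $G$. For a prime power $r\equiv1\pmod p$, let $I_p(r)$ be the group of maps
$$x\mapsto ax^\sigma+b,\qquad a,b\in\F_{r^p},\quad a^{(r^p-1)/(r-1)}=1,\quad \sigma\in\mathrm{Gal}(\F_{r^p}/\F_r).$$
Semilinear groups of this kind are familiar from the solvable theory. We also need three affine groups of dimension two,
$$T_7=7^2{:}(3\times SL_2(3)),\quad T_{11}=11^2{:}(5\times SL_2(5)),\quad T_{19}=19^2{:}(3\times SL_2(5)).$$
In $T_r$ the cyclic factor consists of scalars, and the other factor lies in $SL_2(r)$.

\begin{theorem}\label{A}
Let $p$ be any prime, and let $G$ be a finite group with abelian Sylow $p$-subgroups and $O_p(G)=1$. Then $G$ has a $p$-block of defect zero, unless $G$ involves one of the following groups:
\begin{enumerate}[(i)]
\item $I_p(r)$, $r\equiv1\pmod p$;
\item $\Alt_7$, $T_7$ or $T_{19}$, with $p=3$;
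\item $T_{11}$, with $p=5$.
\end{enumerate}
\end{theorem}

For $p\geq5$ the hypothesis on Sylow subgroups can be weakened a great deal. The next theorem applies, for instance, whenever they are regular, have class less than $p$, or have order at most $p^p$.

\begin{theorem}\label{B}
Let $p\geq5$, and let $G$ be a finite group with $O_p(G)=1$ which does not involve $C_p\wr C_p$. Then $G$ has a $p$-block of defect zero, unless $G$ involves one of the following groups:
\begin{enumerate}[(i)]
\item $I_p(r)$ or $PGL_p(r)$, $r\equiv1\pmod p$;
\item $PGU_p(r)$, $r\equiv-1\pmod p$;
\item $T_{11}$, with $p=5$.
\end{enumerate}
\end{theorem}

Each listed group has trivial $O_p$ and no $p$-block of defect zero. So within either class of groups, avoiding the list is \emph{necessary and sufficient} for every section $H$ with $O_p(H)=1$ to have such a block. We record two consequences.

\begin{corollary}\label{rank}
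Assume every subgroup of $G$ is generated by $k$ elements, and $p>\max(k,5)$. Then $G$ has a $p$-block of defect zero if and only if $O_p(G)=1$.
\end{corollary}

\begin{corollary}\label{defect}
Assume $G$ has abelian Sylow $p$-subgroups and involves no group listed in Theorem \ref{A}. Then a $p$-subgroup $D$ is a defect group of a block of $G$ if and only if $D=O_p(N_G(D))$.
\end{corollary}

Call $G$ \emph{$p$-critical} if $O_p(G)=1$ and $G$ has no $p$-block of defect zero, while every proper section with trivial $O_p$ has one. Say $G$ has \emph{wreath type} if it has a normal subgroup $D_1\times\dots\times D_n$, $n>1$, whose factors have order divisible by $p$ and are permuted transitively by $G$. Theorem \ref{B} comes from the following result, which has no hypothesis on Sylow subgroups.

\begin{theorem}\label{C}
Let $p\geq5$ and let $G$ be $p$-critical. Then one of the following holds:
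\begin{enumerate}[(i)]
\item $G$ is listed in Theorem \ref{B};
\item $G$ is $PSL_2(r^p)$ extended by a field automorphism of order $p$, where $r$ is a power of $p$;
\item $G$ has wreath type.
\end{enumerate}
In cases (ii) and (iii), $G$ contains $C_p\wr C_p$.
\end{theorem}

The proofs use the classification of finite simple groups. The main task is to find, for a linear group in characteristic different from $p$, a point whose stabilizer has trivial $O_p$. Section 2 gives two methods for this. Sections 3 and 4 apply them to quasisimple groups for $p\geq5$, and Section 5 does so for $p\leq3$. Section 6 treats extraspecial groups and tensor products. The final section reduces the main theorems to these results.

\section{Point Stabilizers}

In Sections 2--6, $F$ is a field of order $r$ and characteristic $q$ with $p\mid r-1$, $U$ is an $F$-space of dimension $d\geq2$, and $A\leq PGL(U)$. A \emph{point} is a one-dimensional subspace. A subgroup of $PGL(U)$ \emph{lifts} if it is the isomorphic image of a subgroup of $GL(U)$.

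Call a point $x$ \emph{good} if $O_p(A_x)=1$. Call $A$ \emph{exceptional} if some subgroup of $A$ stabilizes a two-dimensional subspace and induces on its points either $\Alt_4$ with $(p,r)=(3,7)$, or $\Alt_5$ with $(p,r)=(3,19)$ or $(5,11)$.

Call $Y\leq A$ \emph{anisotropic} if it normalizes no nontrivial $p$-subgroup of $A$. This is the property studied in \cite{Ge} for $|Y|=3$ and $p=2$. A point fixed by an anisotropic subgroup is good. Each of the following conditions ensures that $Y$ is anisotropic:
\begin{enumerate}[(a)]
\item $|Y|$ divides the order of no $p$-local subgroup;
\item $Y$ is an elementary abelian $\ell$-group, $\ell\neq p$, and no subgroup of index at most $\ell$ in $Y$ centralizes an element of order $p$.
\end{enumerate}
For (b), note that $Y$ induces a cyclic group on any minimal $Y$-invariant $p$-subgroup. Our first method is to exhibit an anisotropic subgroup fixing a point. Fixed vectors are used in a similar way in \cite{GLPST}.

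\begin{lemma}\label{fix}
Let $E\leq PGL(U)$ be elementary abelian of order $\ell^k>1$.
\begin{enumerate}[(i)]
\item If $E$ lifts, a subgroup of index at most $\ell$ fixes a point. If also $\ell=2$, then $E$ fixes a point.
\item Some subgroup of rank $\lfloor k/2\rfloor$ if $\ell$ is odd, or $\lfloor(k-1)/2\rfloor$ if $\ell=2$, fixes a point.
\item If $k\geq3$ is odd and the normalizer of $E$ is irreducible on $E$, then $E$ lifts.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), a lift of $E$ induces a cyclic group on an irreducible submodule, and this submodule is a point if $\ell=2$. If $\ell\nmid r-1$, then $E$ lifts, and (ii) and (iii) follow.

Assume $\ell\mid r-1$. Commutators of preimages define an alternating form on $E$, and $\ell$th powers define a map $E\to F^\times/F^{\times\ell}$. This map is linear, unless $\ell=2$ and $r\equiv3\pmod4$, when it is a quadratic form polarizing to the commutator form. A subspace on which both vanish lifts to a diagonalizable group. There is always such a subspace of the dimension in (ii). In (iii), the radical of the alternating form is nonzero, and hence is $E$. The power map is then linear with nonzero invariant kernel, so it vanishes too.
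\end{proof}

The second method is the count of eigenvectors which is standard in work on regular orbits (see \cite{Le}). For $g\in A$ of order $p$, let $\beta(g)\geq2$ be the least number of conjugates of $g$ generating an anisotropic subgroup. Let $\beta$ be the maximum of the $\beta(g)$, and let $\nu$ be the number of subgroups of order $p$ in $A$.

\begin{lemma}\label{count}
\begin{enumerate}[(i)]
\item If all eigenspaces of $g\in PGL(U)$ have codimension at least $c$, $0<c<d$, then $g$ fixes a proportion less than $\frac d{d-c}r^{-c}$ of the points.
\item Assume $O_p(A)=1$, $A$ is almost simple, and $A$ has no good point. Then all eigenspaces of an element $g$ of order $p$ have codimension at least $d/\beta(g)$, and
$$\sum_{\langle g\rangle}2r^{-d/\beta(g)}>1,$$
the sum being over subgroups of order $p$. In particular, $r^{d/\beta}<2\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=d-c$. Since $(r^t-1)/t$ increases with $t$, there are at most $\frac de(r^e-1)$ nonzero eigenvectors. This gives (i). In (ii), a larger eigenspace would give any $\beta(g)$ conjugates of $g$ a common fixed point, and so there would be a good point. Every point is fixed by an element of order $p$, so the inequality follows from (i).
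\end{proof}

Note that $\beta=2$ if $A$ is almost simple with Sylow $p$-subgroups of order $p$, since two distinct ones generate an anisotropic subgroup. The next remark lets us choose points one after another.

\begin{lemma}\label{chain}
Let $T$ act on a set $X$, and let $x\in X$. If $O_p(T_x)$ acts trivially on $X$, then $O_p(T_x)\leq O_p(T)$.
\end{lemma}

\begin{proof}
The group $O_p(T_x)$ is normal in the kernel of the action, which is normal in $T$.
\end{proof}

In Sections 3--5, $K\leq GL(U)$ is quasisimple and absolutely irreducible, and its image $S$ is normal in $A$. Thus $S\leq A\leq\Aut(S)$. An $\ell$-subgroup of $S$ lifts if $\ell\nmid|Z(K)|$, or if it lies in a perfect subgroup with Schur multiplier of order prime to $\ell$. When $p\nmid|A:S|$, conditions (a) and (b) for $Y\leq S$ may be checked in $S$. Facts about individual groups and their degrees are taken from \cite{At,MA}. The next two sections prove the following.

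\begin{theorem}\label{Q}
If $p\geq5$, then $A$ has a good point, unless $K=SL_2(5)$, $d=2$ and $(p,r)=(5,11)$.
\end{theorem}

We may assume $p$ divides $|A|$. Note that $r\geq8$, and that $r\geq11$ if $p\neq7$ or $r$ is odd.

\section{Alternating and Sporadic Groups}

\begin{lemma}
Theorem \ref{Q} holds for $S=\Alt_n$.
\end{lemma}

\begin{proof}
Suppose $y\in S$ moves at most six points and normalizes a nontrivial elementary abelian $p$-subgroup $R$. Then $y$ stabilizes each nontrivial $R$-orbit $O$ and acts affinely on it. If this action is nontrivial, $y$ moves at least $(1-1/p)|O|$ points, and so $|O|=p\leq7$.

First assume $|Z(K)|$ is odd. Let $Y$ be a product of $\lfloor n/4\rfloor$ four-groups, acting regularly on disjoint sets of size four. By Lemma \ref{fix}, $Y$ fixes a point of $U$. Suppose $Y$ normalizes $R$. As $Y$ fixes at most three letters, some double transposition in one of the factors acts nontrivially on an orbit $O$. Then $|O|=5$, and this factor embeds in $AGL_1(5)$. This is impossible, so $Y$ is anisotropic.

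Now assume $|Z(K)|$ is even, so $q$ is odd. Let $n\geq8$. Let $E\leq K$ be generated by lifts $c_1,c_2,\dots$ of order three of $\lfloor n/3\rfloor$ disjoint 3-cycles. If $q=3$, put $Y=E$. Assume $q\neq3$. For $m\geq4$, the central involution of $2.\Alt_m$ lies in the normal closure of a lifted 3-cycle. Applying this to $2.\Alt_{n-3}$ on $[U,c_1]$ gives $[U,c_1,c_2]\neq0$. Likewise $[U,c_1,c_2,c_3]\neq0$ if $n\geq10$. So $E$ has an irreducible submodule on which $w\geq2$ of the $c_i$ act nontrivially, with $w\geq3$ if $n\geq10$. Let $Y$ be its kernel.

In both cases $Y$ fixes a point of $U$, fixes at most two letters, and is generated by elements moving at most six letters. If $Y$ normalizes $R$, it therefore acts nontrivially on an orbit $O$ of size $p=7$. It induces a group of order three there, so it does not project onto some $\langle c_i,c_j\rangle$. This forces $w=2$ and $n\leq9$.

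For $p=7$ and $n=7,8,9$, we have $\beta=2$, $r\geq29$, $d\geq4,8,8$ and $\nu=120,960,4320$, respectively. So Lemma \ref{count} applies. For $p=5$ and $n=6,7$, an element of order three fixes a point by Lemma \ref{fix}(ii), and satisfies (a). For $n=5$, we have $\beta=2$ and $\nu=6$, and $r^{d/2}<12$ forces $d=2$, $r=11$.
\end{proof}

It is convenient to treat some small groups of Lie type along with the sporadic groups.

\begin{lemma}\label{small}
Theorem \ref{Q} holds in the cases listed in Table 1.
\end{lemma}

\begin{table}[ht]
\caption{}
\begin{tabular}{lcccc}
\toprule
$S$ & $E$ & $|Y|$ & test & bound\\
\midrule
$M_{11}$, $PSL_3(3)$, $PSU_3(3)$ & $2^2$ & $2^2$ & (b) & $1$\\
$J_1$, $G_2(3)$ & $2^3$ & $2^3$ & (b) & $2$\\
$M_{23}$, $M_{24}$, $J_3$, $Co_3$, $Sp_4(4)$, $G_2(4)$ & $2^4$ & $2^4$ & (b) & $4$\\
${}^2F_4(2)'$, $Fi_{22}$, ${}^3D_4(2)$ & $2^5$ & $2^5$ & (b) & $8$\\
$Co_1$, $Co_2$, $F_4(2)$ & $2^{10}$ & $2^{10}$ & (b) & $2^7$\\
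$\Omega_8^+(2)$ & $3^4$ & $3^3$ & (b) & $3$\\
$Suz$, $PSp_4(9)$ & $3^5$ & $3^4$ & (b) & $9$\\
$PSp_4(\ell)$, $\ell=5,7$, $p\neq\ell$ & $\ell^3$ & $\ell^2$ & (b) & $1$\\
$PSp_6(5)$, $p\neq5$ & $5^6$ & $5^5$ & (b) & $5$\\
$PSU_3(4)$, $p=13$ & $2^2$ & $2^2$ & (a) & $1$\\
$PSU_4(2)$, $Sp_6(2)$ & $3^3$ & $3^2$ & (a) & $3$\\
\midrule
$PSU_4(3)$, $PSU_6(2)$, $\Omega_7(3)$ & $3^4$ & $3^2$ & (a) & $3$\\
$M_{12}$, $M_{22}$, $PSL_3(4)$, $p\neq7$ & $3^2$ & $3$ & (a) & $1$\\
$M_{22}$, $PSL_3(4)$, $p=7$ & $2^4$ & $2$ & (a) & $1$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
Here $\Out(S)$ is a $\{2,3\}$-group. The table gives an elementary abelian $\ell$-subgroup $E$ of $S$. In the upper part, $E$ lifts. Indeed, $\ell$ does not divide the order of the multiplier, apart from five cases. For $Co_1$, $Fi_{22}$ and $F_4(2)$, take $E$ inside $Co_2$, ${}^2F_4(2)'$ and $Sp_8(2)$, which have trivial multipliers. For $Suz$, apply Lemma \ref{fix}(iii) to $3^5{:}M_{11}$. For $G_2(4)$, take $E\leq SL_3(4)$. Its involutions are long root elements, so are conjugate into $SU_3(4)$, which has trivial multiplier. Hence the preimage of $E$ in $K$ has exponent two.

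Lemma \ref{fix}(i) in the upper part, and Lemma \ref{fix}(ii) in the lower part, give a subgroup $Y$ of the stated order fixing a point. In rows marked (a), the last column bounds the $\ell$-part of the order of a $p$-local subgroup of $S$. In rows marked (b), it bounds the $\ell$-part of $|C_S(g)|$ for $g$ of order $p$. So $Y$ is anisotropic.
\end{proof}

\begin{lemma}
Theorem \ref{Q} holds for the sporadic groups.
\end{lemma}

\begin{proof}
Let $S=J_2$, and let $Y$ be a four-subgroup of $PSU_3(3)<S$. Then $Y$ lifts, and so fixes a point. Its involutions have centralizers of order divisible by 96, so they lie in class $2A$. For $p=7$, $Y$ satisfies (b). Suppose $Y$ normalizes a nontrivial 5-subgroup. A subgroup of type $5CD$ has centralizer of order 50, and a Sylow 5-subgroup has exactly three subgroups of type $5AB$. Hence $Y$ normalizes a subgroup of type $5AB$, and some involution of $Y$ centralizes it. But such involutions lie in class $2B$.

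The groups not yet treated are
$$HS,\ McL,\ Ru,\ O'N,\ He,\ Ly,\ J_4,\ HN,\ Th,\ Fi_{23},\ Fi_{24}',\ B,\ M.$$
By \cite{Ja}, $d$ is at least 20, 21, 28, 45, 50, 111, 112, 132, 248, 253, 781, 4370 and 196882, respectively. By \cite[Theorem 3.1]{DPZ}, $S$ is generated by two conjugates of any element of order $p\geq5$, or by three if $S=M$. In each case $8^{d/\beta}>|S|$, and Lemma \ref{count} applies.
\end{proof}

\section{Groups of Lie Type}

Let $S$ be of Lie type over $\F_s$. In proving Theorem \ref{Q}, we may exclude the cases treated in Section 3.

\subsection{Defining Characteristic}
The following holds for every prime $p$.

\begin{lemma}\label{def}
If $q\mid s$, there is a good point $x$ with $S_x\neq1$.
\end{lemma}

\begin{proof}
A Borel subgroup fixes the point $x$ spanned by a highest weight vector. So $S_x$ is a proper parabolic subgroup. Now $O_p(A_x)$ centralizes $O_q(S_x)$, whose centralizer in $\Aut(S)$ is a $q$-group \cite[Theorem 2.6.5]{GLS}.
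\end{proof}

\subsection{Cross Characteristic}
Now assume $q\nmid s$ and $p\geq5$.

\begin{lemma}
Theorem \ref{Q} holds if $S$ is classical and $s\leq3$.
\end{lemma}

\begin{proof}
We treat $PSL_3(2)$ as $PSL_2(7)$ below. By Section 3 we may then assume that $s\nmid|Z(K)|$, and that $S$ is not $PSL_3(3)$, $PSU_3(3)$ or $PSp_4(3)$. Also $p\nmid|\Out(S)|$.

Let $V$ be the natural module. Let $W\leq V$ be a 1-space in the linear case, a singular 1-space in the orthogonal case, and a maximal totally isotropic subspace in the other cases. Let $E$ be the center of the unipotent radical of the stabilizer of $W$. By Lemma \ref{fix}(i) and (b), if there is no good point, some $g$ of order $p$ centralizes a subgroup $E_1\leq E$. Here $|E:E_1|\leq2$ if $s=2$, and $|E:E_1|\leq9$ if $s=3$.

We claim that $E_1$ determines $W$. In the linear case $E_1\neq1$, so $W=[V,E_1]$. In the symplectic and unitary cases, put $k=\dim W$. The elements $e\in E$ with $[V,e]$ in a given hyperplane of $W$ form a subgroup of index $s^k$ or $s^{2k-1}$, respectively. This exceeds $|E:E_1|$, so again $W=[V,E_1]$. In the orthogonal case $\dim V\geq7$, so $E_1$ is noncyclic, and $W$ is the intersection of the spaces $[V,e]$, $1\neq e\in E_1$.

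Thus $g$ normalizes $E$. It is trivial on $E/E_1$, since $p\nmid|GL_2(3)|$. Hence $g$ centralizes $E$. But every prime dividing $|C_S(E)|$ divides $s(s+1)$, a contradiction.
\end{proof}

For the other groups we use two sets of published bounds. Let $g\in\Aut(S)$ have odd prime order, with $S\neq PSL_2(9),PSU_4(2)$. By Guralnick and Saxl \cite{GS}, $\langle S,g\rangle$ is generated by two conjugates of $g$ if $S=PSL_2(s)$, by $n$ conjugates if $S$ is classical of dimension $n$, and by $l+3$ conjugates if $S$ is of exceptional type and untwisted rank $l$. These numbers bound $\beta$.

Lower bounds for $d$ are given by Landazuri and Seitz (see \cite[Table 5.3.A]{KL}). For classical groups with $s\geq4$, other than $PSL_2(4)$, $PSL_2(9)$ and $PSL_3(4)$, they imply the following.
\begin{center}
\begin{tabular}{ll}
\toprule
$S$ & lower bound for $d$\\
\midrule
$PSL_2(s)$ & $(s-1)/(2,s-1)$\\
$PSL_n(s)$, $n\geq3$ & $s^{n-1}-1$\\
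$PSU_n(s)$, $n\geq3$ & $(s^n-s)/(s+1)$\\
$PSp_{2m}(s)$, $s$ odd & $(s^m-1)/2$\\
$Sp_{2m}(s)$, $s$ even & $s^{m-1}(s^{m-1}-1)(s-1)/2$\\
$P\Omega_n^\epsilon(s)$, $n\geq7$ & $s^{n-3}/2$\\
\bottomrule
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem \ref{Q}]
Assume there is no good point. Since $\nu\leq|A|/4$, Lemma \ref{count} gives $2\cdot8^{d/\beta}<|\Aut(S)|$. Substitute the bounds above. Apart from cases already treated, this leaves
$$PSL_2(s)\ (s=7,11,13),\quad Sz(8),\quad PSp_4(p)\ (p=5,7),$$
together with $PSU_3(4)$ and $PSp_6(5)$ for $p=5$.

For the three groups $PSL_2(s)$ we have $d\geq3,5,6$ and $\nu\leq8,66,78$, respectively. For $Sz(8)$ we have $\beta=2$, $d\geq8$, $r\geq11$ and $\nu\leq2080$. For $PSU_3(4)$ we have $\beta\leq3$, $d\geq12$, $r\geq11$ and $\nu\leq6\cdot416$. In each case $r^{d/\beta}\geq2\nu$, a contradiction.

For $PSp_6(5)$ we have $d\geq62$ and $\beta\leq6$. So eigenspaces of elements of order five have codimension at least 11. Regular unipotent elements have order 25. The number of other unipotent elements is
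$$5^{18}\bigl(1-(1-5^{-2})(1-5^{-4})(1-5^{-6})\bigr)<5^{18}/20.$$
Thus $2\nu<11^{11}$, and by Lemma \ref{count}(i) some point is fixed by no element of order five.

Finally let $S=PSp_4(p)$. The numbers of elements with Jordan forms $J_2\oplus J_1^2$, $J_2^2$ and $J_4$ are $p^4-1$ times $1$, $p^2$ and $p^2(p^2-1)$, respectively. By the Borel--Tits theorem, a subgroup in no proper parabolic subgroup is anisotropic. An element of the second type lies diagonally in $SL_2(p)\times SL_2(p)$, and three conjugates generate this group. So $\beta(g)\leq3$. An element of the third type lies in a unique Borel subgroup. Taking a conjugate in the opposite one gives $\beta(g)=2$. The sum in Lemma \ref{count} is therefore at most
$$2\,\frac{p^4-1}{p-1}\left(r^{-d/4}+p^2r^{-d/3}+p^2(p^2-1)r^{-d/2}\right).$$
For $p=5$ we have $r\geq11$, $d\geq12$, and this is less than $0.88$. For $p=7$ we have $r\geq8$, $d\geq24$, and it is less than $0.01$.
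\end{proof}

\section{The Primes Two and Three}

We use two consequences of the classification of groups with abelian Sylow subgroups \cite{Wa,FH,KY}. First, if $A$ is almost simple with socle $S$ and abelian Sylow $p$-subgroups, and $p$ divides $|S|$, then $p\nmid|A:S|$. Second, for $p\leq3$ the simple groups with nontrivial abelian Sylow $p$-subgroups are among the following:
\begin{itemize}
\item[$p=2$:] $PSL_2(2^a)$, $PSL_2(s)$ with $s\equiv\pm3\pmod8$, $J_1$, ${}^2G_2(s)$;
\item[$p=3$:] $PSL_2(s)$; $PSL_n(s)$, $PSU_n(s)$ with $3\leq n\leq5$ and $3\nmid s$; $PSp_4(s)$ with $3\nmid s$; $M_{11}$, $J_1$, $\Alt_7$, $M_{22}$, $M_{23}$, $HS$, $O'N$.
\end{itemize}
The nonabelian simple groups of order prime to three are the groups $Sz(s)$.

\begin{theorem}\label{Q23}
Let $p\leq3$. Assume $K$ and $A$ have abelian Sylow $p$-subgroups, $S$ does not involve $\Alt_7$, and $S\leq PGL(U)$ is not exceptional. Then $A$ has a good point $x$. If $p\nmid|S|$, we may choose $x$ with $S_x\neq1$.
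\end{theorem}

\begin{proof}
By transfer, $p\nmid|Z(K)|$. By Lemma \ref{def}, we may assume $q$ is not the defining characteristic.

Suppose $p\nmid|S|$, so $p=3$ and $S=Sz(2^f)$. The center $E$ of a Sylow 2-subgroup has odd rank $f$, and fixes a point by Lemma \ref{fix}(iii) and (i). An automorphism of order three has centralizer of 2-rank $f/3<f-1$ in $S$. So $E$ satisfies (b).

From now on $p$ divides $|S|$. Then $p\nmid|A:S|$, so we may take $A=S$. Assume there is no good point.

\emph{Let $p=2$.} Then $K=S$. If $S={}^2G_2(s)$, the center of a Sylow 3-subgroup is noncyclic, so one of its nontrivial elements fixes a point. This element is anisotropic by \cite[Theorem 1(iv)]{Ge}.

The other groups have one class of involutions, and contain an anisotropic dihedral group of order $2m$. Here $m=11$ for $J_1$, $m=2^a+1$ for $PSL_2(2^a)$, and $m$ is the odd one of $(s\pm1)/2$ for $PSL_2(s)$ with $s\geq11$ odd. So $\beta=2$. By Lemma \ref{count}, both eigenspaces of an involution have dimension $d/2$. Hence $|S|_2$ divides $d$.

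For $J_1$ we have $\nu=1463$, and either $d\geq22$, or $q=11$ and $d\geq7$. So $r^{d/2}\geq2\nu$. The nontrivial cross characteristic degrees of $PSL_2(s)$ are among $s$, $s\pm1$ and, for odd $s$, $(s\pm1)/2$. If $s\geq11$ is odd, then $d\geq s-1$, and $r^{d/2}\geq3^{(s-1)/2}\geq s(s+1)\geq2\nu$. If $s=2^a$, then $d=s$, and $U$ is the deleted permutation module on the projective line. The point $\langle e_0-e_\infty\rangle$ has dihedral stabilizer of order $2(s-1)$, and is good.

\emph{Let $p=3$.} Then $r\geq4$, and $r\geq7$ if $q$ is odd. The groups $M_{22}$, $M_{23}$, $HS$, $O'N$, $PSL_4(2)$, $PSL_5(2)$ and $PSU_3(5)$ involve $\Alt_7$, while $PSU_4(2)$ and $PSU_5(2)$ have nonabelian Sylow 3-subgroups. So we may take $s\geq4$ throughout.

In $J_1$, a subgroup $2^3$ fixes a point and satisfies (a). In $M_{11}$, the subgroup $11{:}5$ shows that an element of order 5 or 11 fixes a vector, and (a) holds. In $PSp_4(s)$, Lemma \ref{fix}(i) applied to an abelian unipotent radical of order $s^3$ gives a unipotent subgroup of order at least $s^2$ fixing a point. Unipotent subgroups of 3-local subgroups have order at most $2s$, so (a) holds.

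For $PSL_n(s)$ and $PSU_n(s)$ with $3\leq n\leq5$, the bounds of Section 4 give $r^{d/\beta}\geq|S|\geq2\nu$, except for $PSL_3(5)$, $PSU_3(4)$ and $PSL_3(4)$. In the first two groups the 3-local subgroups have orders 48 and 30. Lemma \ref{fix}(i) gives a subgroup of order five or four, respectively, fixing a point. In $PSL_3(4)$ the involutions of a subgroup $2^4$ are all conjugate. The power map in the proof of Lemma \ref{fix} vanishes on one of them, and hence on all. So a four-group which is isotropic for the commutator form fixes a point. It is anisotropic, as the 3-local subgroups lie in $3^2{:}Q_8$.

Finally let $S=PSL_2(s)$. As $2\nu\leq s(s+1)$, Lemma \ref{count} leaves $s=5,7,9,11,13,17$. In these groups every element of order three lies in an anisotropic $\Alt_4$, so $\beta=2$. If $q=2$, then $K=S$, and $\Alt_4$ fixes a point in the fixed space of its four-group. So $q$ is odd. For $s=11,13,17$ we have $\nu=55,91,136$, and $7^{(s-1)/4}\geq2\nu$.

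For $s=5,7,9$, four-groups are anisotropic, so $K\neq S$. Hence $K=SL_2(s)$, which contains $SL_2(3)$. If $r=7$, this subgroup has a faithful two-dimensional submodule, and $S$ is exceptional. So $r\geq13$. Since $\nu\leq40$, we get $d<4$, and therefore $K=SL_2(5)$ and $d=2$. Now $r<2\nu=20$ and $5$ divides $|GL_2(r)|$. Thus $r=19$, and again $S$ is exceptional.
\end{proof}

\section{Extraspecial Groups and Tensor Products}

Let $N\leq GL(U)$ be absolutely irreducible, and assume its image $\bar N$ is normal in $A$. If $p\leq3$, assume also that $N$ and $A$ have abelian Sylow $p$-subgroups and do not involve $\Alt_7$.

\begin{lemma}\label{extra}
If $\bar N$ is an elementary abelian $\ell$-group, then $A$ has a good point or is exceptional.
\end{lemma}

\begin{proof}
The commutator form on $\bar N$ is nondegenerate, and $|\bar N|=d^2=\ell^{2m}$. Also $C_A(\bar N)=\bar N$, and $A/\bar N\leq Sp_{2m}(\ell)$.

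First let $\ell\neq p$. Choose $x$ with $Y=\bar N_x$ as large as possible. Then $Y$ is totally isotropic. By Lemma \ref{fix}(ii), either $Y=Y^\perp$, or $\ell=2$ and $|Y^\perp/Y|=4$. The group $R=O_p(A_x)$ centralizes $Y$, and hence its dual $\bar N/Y^\perp$. If $R\neq1$, it must therefore act nontrivially on $Y^\perp/Y$. So $\ell=2$ and $p=3$.

In that case the common eigenspace $U_0$ of $Y$ containing $x$ has dimension two. The group $Y^\perp/Y$ induces a four-group on its $r+1$ points, and the argument above applies to each of these points. If none is good, each is fixed by an element of order three in the normalizer of this four-group in $PGL(U_0)$. The normalizer embeds in $\Sym_4$, so there are at most eight such points. Hence $r=7$, the group $Y^\perp R$ induces $\Alt_4$ on $U_0$, and $A$ is exceptional.

Now let $\ell=p$. Then $N$ has nonabelian Sylow $p$-subgroups, so $p\geq5$. As $Sp_{2m}(p)$ has $p^{2m^2}$ unipotent elements, $\nu<p^{2m(m+1)}/(p-1)$. Let $g\in A$ have order $p$. Preimages of the elements of $\bar N$ form a basis of $\End(U)$, on which $g$ acts monomially. If $g\in\bar N$, its fixed space has dimension $d^2/p$. Otherwise $g$ has at most $d^2(2p-1)/p^2$ orbits on $\bar N$, and this bounds the dimension of its fixed space. In either case, each eigenspace of $g$ on $U$ has dimension less than $d\sqrt{2p-1}/p\leq3d/5$.

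Apply Lemma \ref{count}(i). For $d=5$, take $c=3$, and note $\frac52\cdot156<11^3$. For $d=7$, take $c=4$, and note $\frac73\cdot400<8^4$. For $d\geq11$, take $c=2d/5$, and note $\frac53\nu<p^{2m(m+1)}\leq r^{2d/5}$. So some point is fixed by no element of order $p$.
\end{proof}

\begin{lemma}\label{tensor}
Assume $N=Z(N)K_1\cdots K_m$, where the $K_i$ are isomorphic commuting quasisimple groups whose irreducible constituents on $U$ have a common dimension $e$. Then $A$ has a good point or is exceptional.
\end{lemma}

\begin{proof}
We have $U=U_1\otimes\dots\otimes U_m$, with $K_i$ absolutely irreducible on $U_i$, and $A\leq PGL_e(r)\wr\Sym_m$. Let $S_i$ be the image of $K_i$, and let $A_0$ be the kernel of the action of $A$ on the factors.

First let $p\geq5$ and $m\geq5$, and let $g\in A$ have order $p$. If $g\in A_0$, it is nonscalar on some factor, so its eigenspaces have codimension at least $e^{m-1}$. Otherwise $g$ acts as a cyclic shift on some $p$ factors. The eigenspaces of this shift have dimension at most $e+(e^p-e)/p\leq e^p/2$, so the same bound holds. By Lemma \ref{count}(i), it suffices that $2\nu\leq r^{e^{m-1}}$. This follows from $4\nu\leq m!\,r^{m(e^2-1)}$, unless $(e,m)=(2,5)$. In that case it follows from $4\nu\leq r^{15}+24r^{12}$.

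In the other cases, assume $A$ is not exceptional. Then no $S_i$ is exceptional on $U_i$. By Theorems \ref{Q} and \ref{Q23}, we can choose points $x_i$ of $U_i$ in turn, so that $x_i$ is good for the group induced on $U_i$ by $(A_0)_{x_1,\dots,x_{i-1}}$. Put $x=x_1\otimes\dots\otimes x_m$. By Lemma \ref{chain}, $O_p((A_0)_x)=1$. Hence $R=O_p(A_x)$ meets $A_0$ trivially, and centralizes $(A_0)_x$.

It remains to show $R\leq A_0$. This is clear if $m<5\leq p$. If $p\leq3$ divides $|S_i|$, an abelian Sylow $p$-subgroup of $A$ meets each $S_i$, and so normalizes it. If $p\leq3$ does not divide $|S_i|$, we may assume each $(S_i)_{x_i}\neq1$. As $R$ centralizes these groups, it normalizes each $S_i$.
\end{proof}

\section{Proofs of the Main Theorems}

We use two facts from Clifford theory. If $L\trianglelefteq G$, and $\psi\in\Irr(L)$ has defect zero with $p\nmid|G_\psi:L|$, then the characters of $G$ over $\psi$ have defect zero. If $V$ is an abelian $p'$-group, then $V\rtimes H$ has a character of defect zero if and only if $H_v$ has one for some $v\in\Irr(V)$.

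\begin{lemma}\label{examples}
The groups listed in Theorems \ref{A}, \ref{B} and \ref{C}(ii) have trivial $O_p$ and no $p$-block of defect zero.
\end{lemma}

\begin{proof}
The first assertion is clear. No character degree of $\Alt_7$ is divisible by nine. The other almost simple groups are covered by \cite[Theorem 3.7]{MNR}.

Let $V\rtimes H$ be one of the affine groups. Then $H$ contains a scalar of order $p$, and induces an equivalent linear group on $\Irr(V)$. So it suffices to show $|H_v|=p$ for $0\neq v\in V$. In each case $H$ has a semiregular normal subgroup of index $p$, so $|H_v|\leq p$. For $I_p(r)$, the map $x\mapsto v^{1-r}x^r$ fixes $v$. For $T_r$, the factor $SL_2(3)$ or $SL_2(5)$ has $(r+1)/2$ subgroups of order $p$. Each fixes two points, and no two fix the same point. So $v$ is an eigenvector of one of them, and is fixed by a scalar multiple of its generator lying in $H$.
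\end{proof}

In particular, a $p$-critical group involving one of these groups is equal to it.

\begin{lemma}\label{basic}
Let $G$ be $p$-critical. Then $\Phi(G)=1$, and $G$ is generated by elements of order $p$. If $G$ has wreath type, it contains $C_p\wr C_p$.
\end{lemma}

\begin{proof}
The group $\Phi(G)$ is a $p'$-group, and $O_p(G/\Phi(G))=1$. If $\Phi(G)\neq1$, a character of defect zero of the quotient would give one of $G$.

Let $L$ be generated by the elements of order $p$, and suppose $L<G$. Then $L$ has a character $\psi$ of defect zero, so there is a subgroup $L_1/L$ of order $p$ in $G_\psi/L$. An extension of $\psi$ to $L_1$ lies in a block with defect group $D\neq1$, and $D\cap L=1$ by \cite[Theorem 9.26]{Na}. So $D$ has order $p$ and is not in $L$, a contradiction.

If $G$ has wreath type, some element of order $p$ therefore moves some $D_i$. Together with an element of order $p$ in $D_i$, it generates $C_p\wr C_p$.
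\end{proof}

In the next two subsections, $G$ is $p$-critical and not of wreath type. If $p\leq3$, we assume it has abelian Sylow $p$-subgroups. We show that $G$ is one of the groups in Lemma \ref{examples}.

\subsection{Abelian Minimal Normal Subgroups}
Assume $G$ has a minimal normal $q$-subgroup $V$. As $\Phi(G)=1$, we have $G=V\rtimes H$. Put $X=\Irr(V)$, an irreducible $\F_qH$-module. Each $H_v$ is a proper subgroup of $G$ with no character of defect zero. Hence
\begin{equation}\label{bad}
O_p(H_v)\neq1\qquad\text{for all }v\in X.
\end{equation}

Let $C=C_H(V)$, so $O_p(C)=1$. If $C\neq1$, then $V\rtimes(H/C)$ has a character of defect zero. So $O_p(H_v/C)=1$ for some $v$, contrary to \eqref{bad}. Thus $H$ is faithful on $X$.

Now let $X_0$ be a proper subspace of $X$, with stabilizer $L$. The group $\Irr(X_0)\rtimes(L/C_H(X_0))$ is a proper section of $G$ with trivial $O_p$. The same argument shows that
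\begin{equation}\label{sub}
O_p(C_H(X_0))=1\quad\text{implies}\quad O_p(L_v)=1\text{ for some }v\in X_0.
\end{equation}

By \eqref{bad} with $v=0$, we have $O_p(H)\neq1$. Let $Z$ be maximal among the elementary abelian normal $p$-subgroups of $H$.

\begin{lemma}
The group $Z$ has order $p$ and is central in $H$.
\end{lemma}

\begin{proof}
Write $X=X_1\oplus\dots\oplus X_n$, where $X_i=C_X(B_i)\neq0$ for distinct hyperplanes $B_i$ of $Z$. The summands are permuted transitively by $H$. Choose a minimal set $\Delta$ of indices with $\bigcap_{i\in\Delta}B_i=1$. Put $X_0=\bigoplus_{i\in\Delta}X_i$, let $L$ be its stabilizer, and put $R=O_p(C_H(X_0))$.

The normal subgroups $R$ and $Z$ of $L$ meet trivially, so $R\leq C_H(Z)\leq L$. Hence $R$ is normal in $P=O_p(C_H(Z))$. Maximality gives $\Omega_1(Z(P))=Z$, and so $R=1$.

Suppose $X_0\neq X$, and choose $v$ as in \eqref{sub}. Then $Z_v=1$. By minimality of $\Delta$, the vector $v$ has a nonzero component in each $X_i$, $i\in\Delta$. Therefore $H_v\leq L$, contrary to \eqref{bad}.

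So $\Delta=\{1,\dots,n\}$, and $Z$ is the direct product of the groups $Z_i=\bigcap_{j\neq i}B_j$, of order $p$. Then $VZ$ is the direct product of the groups $[V,Z_i]Z_i$. As $G$ is not of wreath type, $n=1$. Finally, $Z$ is central because $H$ is generated by $p$-elements.
\end{proof}

\begin{lemma}\label{TI}
\begin{enumerate}[(i)]
\item Let $X_0$ be a proper $Z$-invariant subspace whose distinct $H$-translates meet trivially. Then $O_p(C_H(X_0))\neq1$.
\item Every normal subgroup $N$ of $H$ is homogeneous on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, choose $v$ as in \eqref{sub}. Then $v\neq0$, as $Z\leq L$. So $H_v\leq L$, contrary to \eqref{bad}.

For (ii), let $X_0$ be a homogeneous component for $N$, and put $R=O_p(C_H(X_0))$. Let $J$ be the kernel of the action of $H$ on the components. Then $J$ normalizes $R$ and contains $NC_H(N)$. Now $R\cap J$ is normal in $O_p(J)$, and meets $\Omega_1(Z(O_p(J)))=Z$ trivially. So $R\cap J=1$, and $R$ centralizes $J$. But then $R\leq C_H(N)\leq J$, so $R=1$. By (i), $X_0=X$.
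\end{proof}

\begin{lemma}\label{affine}
The group $G$ is $I_p(r)$ for some $r$, or $T_7$ or $T_{19}$ with $p=3$, or $T_{11}$ with $p=5$.
\end{lemma}

\begin{proof}
Let $Z_0\geq Z$ be a maximal abelian normal subgroup of $H$. It is cyclic by Lemma \ref{TI}(ii).

First assume $C_H(Z_0)=Z_0$. Then $X$ can be identified with a field, with $H\leq\Gamma L_1(X)$ and $Z_0$ acting by multiplications \cite[\S2]{MW}. By \eqref{bad}, each $v\neq0$ is fixed by an element of order $p$, which cannot be a multiplication. Hence $|X|=r^p$ for some $r$, and $H$ contains $x\mapsto v^{1-r}x^r$ for all $v\neq0$. Also $r\equiv1\pmod p$, since $|Z|$ divides $r^p-1$. These maps generate the linear part of $I_p(r)$. So $G$ contains $I_p(r)$, and equals it.

Otherwise, let $N/Z_0$ be a minimal normal subgroup of $H/Z_0$ inside $C_H(Z_0)/Z_0$. Then $Z(N)=Z_0$. Either $N/Z_0$ is elementary abelian, or $N$ is the product of $Z_0$ and a class of components of $H$. Let $U$ be the irreducible constituent of $N$ on $X$, and put $F=\End_N(U)$. Then $N$ is absolutely irreducible on $U$ over $F$, $\dim_FU\geq2$, and $Z$ embeds in $F^\times$.

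We may write $X=U\otimes_FW$, where $N$ acts on the first factor, and $H$ acts semilinearly, preserving the decomposition. Put $H_1=H\cap(GL(U)\otimes1)$, and let $A$ be its image in $PGL(U)$. For $0\neq u\in U$, Lemma \ref{TI}(i) applies to $X_0=u\otimes W$. An element fixing $X_0$ pointwise is $F$-linear, and so lies in $(H_1)_u$. Thus $C_H(X_0)=(H_1)_u$, which embeds as a normal subgroup of $A_{Fu}$. It follows that $A$ has no good point.

If $p\leq3$, then $G$ does not involve $\Alt_7$: for $p=2$ because its Sylow subgroups are abelian, and for $p=3$ because it is critical. By Lemmas \ref{extra} and \ref{tensor}, $A$ is exceptional. Let $U_0$ be the corresponding two-dimensional subspace and $r=|F|$. A subgroup of $H_1$ containing $Z$ induces $\Alt_4$ or $\Alt_5$ on the points of $U_0$. The linear group it induces contains the linear part of $T_r$. Using the subspace $U_0\otimes w$, $w\neq0$, we see that $G$ involves $T_r$. So $G=T_r$.
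\end{proof}

\subsection{Nonabelian Minimal Normal Subgroups}
We begin with a fact about permutation groups.

\begin{lemma}\label{subset}
Let $p$ be odd, and let $T$ be a permutation group on a finite set $\Omega$. Then some subset of $\Omega$ has a stabilizer with trivial $O_p$.
\end{lemma}

\begin{proof}
Use induction on $|\Omega|$. If $\Omega$ is a disjoint union of two nonempty invariant sets, choose a subset of the first for $T$, then a subset of the second for its stabilizer, and apply Lemma \ref{chain}. So assume $T$ is transitive and $O_p(T)\neq1$.

Choose a nontrivial normal $p$-subgroup whose orbits $\Omega_1,\dots,\Omega_k$ are as small as possible. Let $J$ be the kernel of the action on these orbits, and put $P=O_p(J)$. Choose a minimal set $\Delta$ of indices such that $P$ is faithful on $\Gamma=\bigcup_{i\in\Delta}\Omega_i$. For $i\in\Delta$, the subgroup $P_i$ of $P$ acting trivially on $\Gamma\setminus\Omega_i$ is nontrivial.

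Suppose $\Gamma\neq\Omega$. By induction, there is a set $\Lambda$ of indices outside $\Delta$ such that, for $L=T_{\Delta,\Lambda}$, the group $O_p(L)$ fixes all indices outside $\Delta$. Also by induction, there is $\Sigma\subseteq\Gamma$ such that $R=O_p(L_\Sigma)$ is trivial on $\Gamma$. By Lemma \ref{chain}, $R\leq O_p(L)$. So $R\leq O_p(L)\cap J=P$, and $R=1$. In particular, no $P_i$ stabilizes $\Sigma$. Thus $\Sigma$ meets each $\Omega_i$, $i\in\Delta$, in a proper nonempty subset. Hence the stabilizer in $T$ of $\Sigma\cup\bigcup_{i\in\Lambda}\Omega_i$ is $L_\Sigma$, as required.

Suppose $\Gamma=\Omega$. Let $N_1\leq P_1$ be a minimal normal subgroup of the stabilizer of $\Omega_1$. Its conjugates generate a normal subgroup $N=N_1\times\dots\times N_k$ of $T$. By the choice of orbits, $N_i$ is transitive, and hence regular, on $\Omega_i$. So $N$ is regular on the transversals $x=\{x_1,\dots,x_k\}$, $x_i\in\Omega_i$. Fix one, so that $T=NT_x$. The group induced by $J_x$ on $\Omega_i$ is normal in an irreducible linear group of characteristic $p$. Therefore $O_p(J_x)=1$.

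By induction, choose a set $\Lambda$ of indices with $O_p((T/J)_\Lambda)=1$. Let $\Sigma$ meet $\Omega_i$ in $\{x_i\}$ for $i\in\Lambda$, and in $\Omega_i\setminus\{x_i\}$ otherwise. Since $|\Omega_i|\geq3$, we have $T_\Sigma=T_x\cap T_\Lambda$. This is an extension of $J_x$ by $(T/J)_\Lambda$, so $O_p(T_\Sigma)=1$.
\end{proof}

Now let $M=S_1\times\dots\times S_n$ be a minimal normal subgroup of $G$, with each $S_i$ isomorphic to a nonabelian simple group $S$.

\begin{lemma}
We have $n=1$.
\end{lemma}

\begin{proof}
Suppose $n>1$. As $G$ is not of wreath type, $p\nmid|S|$, and so $p$ is odd. Let $J$ be the kernel of the action on the factors, and put $P/M=O_p(J/M)$. Then $C_P(M)\leq O_p(G)=1$. Choose a minimal set $\Delta$ of indices, possibly empty, such that $P/M$ embeds in $\prod_{i\in\Delta}\Out(S_i)$. If $\Delta$ contained every index, the groups $D_i=C_P(\prod_{j\neq i}S_j)$ would show that $G$ has wreath type. So $N=\prod_{i\notin\Delta}S_i$ is nontrivial.

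By Lemma \ref{subset}, there is a set $\Lambda$ of indices outside $\Delta$ such that $L=G_{\Delta,\Lambda}$ induces a group with trivial $O_p$ on the indices outside $\Delta$. Put $R/N=O_p(L/N)$. Then $R$ fixes these indices, and centralizes $M/N$. So $R\leq J$, and hence $R\leq P$. The choice of $\Delta$ now gives $R=N$. Thus $L/N$ has a character $\psi$ of defect zero.

Let $\theta=\prod_{i\in\Delta}\theta_i$ be a constituent of $\psi$ on $M/N$. The constituents of $\psi$ on $P/N$ have defect zero, and $\theta$ extends to $P_\theta$. Hence $P_\theta=M$. By minimality of $\Delta$, no $\theta_i$ is invariant under $\Aut(S_i)$.

By \cite{BCLP}, $S$ has a nontrivial irreducible character $\chi$ which extends to $\Aut(S)$. Let $\eta\in\Irr(N)$ have component $\chi$ at the indices in $\Lambda$, and trivial components elsewhere. Then $\eta$ has an extension $\hat\eta$ to $L$, factoring through $\Aut(S)\wr\Sym(\Lambda)$. By Gallagher's theorem, $\psi\hat\eta$ is irreducible. It has defect zero and lies over $\theta\times\eta$. The stabilizer of $\theta\times\eta$ in $G$ preserves $\Delta$ and $\Lambda$, so lies in $L$. Hence $(\psi\hat\eta)^G$ is irreducible of defect zero, a contradiction.
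\end{proof}

\begin{lemma}\label{simple}
Either $p=3$ and $G=\Alt_7$, or $p\geq5$ and $G$ is one of the almost simple groups in Theorems \ref{B} and \ref{C}(ii).
\end{lemma}

\begin{proof}
Put $C=C_G(S)$ and $A=G/C$. The group $C$ has a character $\psi$ of defect zero. Considering the characters $\theta\times\psi$ of $S\times C$, we find that
\begin{equation}\label{inertia}
p\text{ divides }|A_\theta:S|\text{ for every }\theta\in\Irr(S)\text{ of defect zero.}
\end{equation}
By \cite{GO}, such a character $\theta$ exists if $p\geq5$ or $S$ is of Lie type.

Let $p\leq3$. If $p$ divides $|S|$, then $p\nmid|A:S|$, so $S$ has no character of defect zero. Among the groups in Section 5, this leaves only $\Alt_7$ with $p=3$. If $p\nmid|S|$, then $S$ is a Suzuki group and $A/S$ is a cyclic 3-group. A nontrivial coprime automorphism moves some conjugacy class, and so moves some irreducible character. Hence $A_\theta=S$ for some $\theta$, contrary to \eqref{inertia}.

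Let $p\geq5$. By \eqref{inertia}, $p$ divides $|A:S|$, so $S$ is of Lie type over some $\F_s$. Let $D\leq\Out(S)$ be the group of diagonal automorphisms. The quotient $\Out(S)/D$ has a normal cyclic Sylow $p$-subgroup, consisting of field automorphisms.

Suppose $p$ divides $|D\cap A/S|$. Then $S=PSL_k(s)$ with $p\mid(k,s-1)$, or $S=PSU_k(s)$ with $p\mid(k,s+1)$. If $k=p$, then $A$ contains $PGL_p(s)$ or $PGU_p(s)$. If $k>p$, then $S$ already involves this group. So $G$ is as stated.

Otherwise $S$ has a field automorphism $\sigma$ of order $p$. If $p\mid s$, then $A$ contains a conjugate of $\sigma$. This acts as a field automorphism on the subgroup generated by two opposite long root subgroups. So $G$ involves, and equals, a group as in Theorem \ref{C}(ii).

Finally suppose $p\nmid s$. Malle, Navarro and Robinson \cite[proof of Theorem 3.6]{MNR} construct $\theta\in\Irr(S)$ of defect zero which is, up to sign, a Deligne--Lusztig character, and is not fixed by $\sigma$. Such a character is fixed by $D$. Hence its stabilizer in $\Out(S)$ has $p'$-order modulo $D$. Then $A_\theta/S$ is a $p'$-group, contrary to \eqref{inertia}.
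\end{proof}

\subsection{General Finite Groups}

\begin{proof}[Proof of Theorem \ref{C}]
The three alternatives follow from Lemmas \ref{affine} and \ref{simple}. In case (ii), the normal basis theorem shows that a root subgroup, extended by the field automorphism, contains $C_p\wr C_p$. In case (iii), use Lemma \ref{basic}.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{A} and \ref{B}]
If $G$ has no $p$-block of defect zero, it has a $p$-critical section. This section inherits the hypothesis on Sylow subgroups, and does not contain $C_p\wr C_p$. So it is not of wreath type, and is not as in Theorem \ref{C}(ii). Lemmas \ref{affine} and \ref{simple} now identify it. For Theorem \ref{A}, note that $PGL_p(r)$ and $PGU_p(r)$ have nonabelian Sylow $p$-subgroups for the relevant $r$.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{rank} and \ref{defect}]
For $p\geq7$, the group $C_p\wr C_p$ and each group in Theorem \ref{B} contains an elementary abelian subgroup of rank at least $p$. For $PGL_p(r)$ and $PGU_p(r)$, there is a unipotent one of rank at least $(p-1)^2/4$. This gives Corollary \ref{rank}.

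In Corollary \ref{defect}, it is well known that the condition is necessary. If it holds, then $O_p(C_G(D)/D)=1$. By Theorem \ref{A}, $C_G(D)/D$ has a block of defect zero, so $C_G(D)$ has a block with defect group $D$. Since $N_G(D)/C_G(D)$ is a $p'$-group, so does $N_G(D)$. Now apply Brauer's first main theorem.
\end{proof}

We close with the limits of these results. The condition on $C_p\wr C_p$ cannot be dropped from Theorem \ref{B}. Take $G=PSL_2(p)\wr C_p$ with $p\geq5$. The base group has only one character of defect zero, so $G$ has none. Every solvable subgroup $L$ of $G$ satisfies $|L/O_p(L)|_p\leq p$, so $G$ involves no $I_p(r)$. Clearly it involves none of the other listed groups. We have not classified the critical groups of wreath type, nor the critical groups with nonabelian Sylow subgroups for $p\leq3$. Also, a group involving a listed group may itself have a block of defect zero. The lists are exact for the property that all sections with trivial $O_p$ have one.

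\end{document}
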